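\documentclass[11pt]{article}
\usepackage{a4,amsmath,amssymb}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\cO{{\cal O}}
\newcommand\cF{{\cal F}}
\newcommand\cL{{\cal L}}
\newcommand\fP{{\mathfrak P}}
\newcommand\Mloc{{\mathbf M}^{\rm loc}}
\newcommand{\Res}{\mathop{\rm Res}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand\qed{\hfill$\square$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{stz}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}

\title{Sharp bounds for lifting points of local models\\ in the ramified case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}
By a theorem of G\"ortz, the Pappas--Rapoport local models for
$\Res_{F/\Q_p}GL_n$ are flat, so their points in characteristic $p$ lift over
some extension of the reflex field. We determine how much ramification this
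requires. For a parahoric subgroup which fixes $\ell\ge2$ homothety classes of
lattices, all points lift, with unchanged residue field, over every extension of
ramification index at least $n+\ell$. This bound is best possible for each $n$,
each $p$ and each such type of parahoric subgroup. In the maximal parahoric case
we find the best bound for each constant signature. For $\Res_{F/\Q_p}GSp_{2g}$,
ramification index $4g$ suffices.

\section{Introduction}

One would like every point in the special fibre of an integral model of a Shimura
variety to come from characteristic zero. At parahoric level this is a question
about the local models of Rapoport and Zink \cite{RZ}, and for ramified groups the
answer can be negative \cite{P}. For $\Res_{F/\Q_p}GL_n$, Pappas and Rapoport
\cite{PR} therefore passed to a closed subscheme $\Mloc$, defined by a condition on
each member of the lattice chain. G\"ortz \cite{G} proved that $\Mloc$ is
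topologically flat, and deduced that it is flat.

Flat local models have since been constructed for general groups \cite{PZ,Le,AGLR}.
Flatness, however, does not say over which extensions a point lifts. This question
was taken up by Li, who attributes it to Haines and Stroh. For a local model of a
split group, Li proved that all points lift once the ramification index is large
enough \cite{Li1}. For $GL_n$ over $\Q_p$, signature $(r,n-r)$ and a chain of $\ell$
lattices, the exact threshold is $\min\{\ell,\max(r,n-r)+1\}$ \cite{Li2}. The direct
way to carry such results over to ramified $F$, through the splitting model of
\cite{PR2}, requires an extension which contains the Galois closure of $F$.

In this note we find the best bound which is valid for all $F$. Let $n\ge 2$, let
$(r_\varphi)_\varphi$ be the signature and $E$ its reflex field, and let $\ell$ be the
number of lattices in one period of the chain. We exclude the trivial case where all
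$r_\varphi$ lie in $\{0,n\}$, and put
$$ h=1+\max_{0<r_\varphi<n}\max(r_\varphi,n-r_\varphi)\le n,\qquad
N(h,\ell)=\begin{cases} h&\text{if }\ell=1,\\ h+\min(h,\ell)&\text{if }\ell\ge2.\end{cases} $$

\begin{thm}\label{main}
Let $F/\Q_p$ be any finite extension. Let $L/E$ be a finite extension with
ramification index $a$ and residue field $k$, and consider the reduction map
$\Mloc(\cO_L)\to\Mloc(k)$.

i) It is surjective if $a\ge n+\ell$.

ii) For $\ell=1$, it is surjective if $a\ge h$.

iii) Suppose that all $r_\varphi$ are equal to $r$, and that $F/\Q_p$ is totally
ramified of degree $bh$ for an integer $b\ge2$. Then it is not surjective for any
$L$ with $a<N(h,\ell)$.
\end{thm}

In the situation of iii), if $\ell=1$ or $r\in\{1,n-1\}$, the map is thus surjective
{\em if and only if} $a\ge N(h,\ell)$. In particular the best bound at Iwahori level
is $2n$, twice the best bound for $F=\Q_p$. Wild ramification and small residue
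fields are allowed. For $\ell\ge2$ and a fixed signature with $h<n$ we do not
determine the best bound; see Conjecture \ref{conj}.

Part i) contains the topological flatness theorem of \cite{G}, and gives flatness when
combined with the reducedness of the special fibre obtained there. By
\cite[Lemma 2.1]{Li1}, parts i) and ii) also hold for every integral model which has a
local model diagram with target $\Mloc$ and a smooth connected structure group.

The proof rests on a factorization of affine permutations into transpositions
(section \ref{arcs}). Such factorizations are the affine pipe dreams of Snider
\cite{Sn}, here not necessarily reduced. Diagrams with few elbows also occur in work
of Galashin and Lam \cite{GL} and of Martinez \cite{Ma}. What we need, and prove, is
a bound on the length of certain chains of transpositions. The factorization gives a
product of elementary matrices, as in the parametrizations of Marsh and Rietsch
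\cite{MR}. This product can then be corrected linearly in the Eisenstein polynomial,
an idea borrowed from the theory of matrix factorizations \cite{Ei}. In section
\ref{symplectic} we apply the same method to the symplectic group.

\section{Definitions}

Let $F/F_0$ be a totally ramified extension of $p$-adic fields of degree $e$, let
$\pi$ be a uniformizer of $F$, and let $Q_F$ be its Eisenstein polynomial. The
signature consists of integers $0\le r_\varphi\le n$ indexed by the embeddings
$\varphi\colon F\to\overline{F}_0$ over $F_0$, and $E$ is the fixed field of its
stabilizer.

It is enough to prove i) and ii) in this setting. Indeed, for general $F$ let $F_0$
be the maximal unramified subextension. Then $F_0\otimes_{\Q_p}L$ is a product of
unramified extensions of $L$. The reduction map decomposes accordingly into reduction
maps of local models for $F/F_0$, whose reflex fields lie in an unramified extension
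of $E$.

Write $\cO=\cO_L$, choose a uniformizer $\varpi$, and put $R=\cO[[T]]$. Let
$v_1,\dots,v_n$ be the standard basis of $V=R[1/T]^n$. Define $v_x$ for all $x\in\Z$
by $v_{x+n}=Tv_x$, and put $\Lambda_c=\sum_{x\ge c}Rv_x$. A bar denotes reduction
modulo $\varpi$.

The level is given by a subset $I\subseteq\Z$ with $I+n=I$ and $|I/n\Z|=\ell$; we may
assume $1\in I$. The intervals $[c,c')$ between consecutive elements of $I$ are called
{\em blocks}. We number them consecutively and write $\gamma(x)$ for the number of the
block containing $x$, so that $\gamma(x+n)=\gamma(x)+\ell$. Let $\fP\subseteq M_n(R)$
be the ring of matrices which preserve all $\Lambda_c$, $c\in I$. These are the
matrices which are block triangular modulo $T$.

The naive local model classifies periodic chains of $T$-stable direct summands
$\cF_c\subseteq\Lambda_c/Q_F\Lambda_c$, $c\in I$, on which $T$ has characteristic
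polynomial $\prod_\varphi(X-\varphi(\pi))^{r_\varphi}$. Its closed subscheme $\Mloc$
is defined by requiring that each $\cF_c$ lie in the closure of the generic fibre of
the corresponding model with one lattice. The two schemes have the same generic fibre,
hence the same $\cO$-valued points. We identify a point with the chain of inverse
images $\cL_c$ of the $\cF_c$.

The extended affine Weyl group $\widetilde W$ consists of the bijections
$f\colon\Z\to\Z$ with $f(x+n)=f(x)+n$. It acts on $V$ by $v_x\mapsto v_{f(x)}$. The
translation $t_\lambda$ acts as $\diag(T^{\lambda_1},\dots,T^{\lambda_n})$. Let $W_I$
be the subgroup which preserves every block, and put
$\mu=\sum_\varphi(1^{n-r_\varphi},0^{r_\varphi})$. We use the following description of
the special fibre, which combines \cite{PR}, the theorem of Haines and Ng\^o
\cite{HN}, and its parahoric version in \cite[section 7]{G}.

\begin{thm}\label{points}
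The set $\Mloc(k)$ consists of the chains $(uw\overline\Lambda_c)_{c\in I}$, where $u$
lies in the Iwahori subgroup of $GL_n(k((T)))$ and $w\le t_{\mu'}$ in the Bruhat order
for some permutation $\mu'$ of $\mu$. It contains $(t_\lambda\overline\Lambda_c)_c$
whenever $\lambda\in\Z^n$ lies in the convex hull of these permutations.
\end{thm}

\section{Reduction to a problem about matrices}

Call $f\in\widetilde W$ {\em $(m,s)$-bounded} if $x\le f(x)\le x+mn$ for all $x$, and
$\sum_{x=1}^n(f(x)-x)=smn$. Let $Q\in\cO[T]$ be monic of degree $m$, with
$\overline Q=T^m$. A {\em $Q$-lift} of $f$ is a matrix $A\in\fP$ with $\overline A=f$
which is equivalent over $R[1/T]$ to the diagonal matrix with $n-s$ entries $1$ and
$s$ entries $Q$. Multiplying a $Q$-lift on either side by an element of $W_I$
preserves membership in $\fP$ and this equivalence.

For $0\le s\le n$ let $Q_s=\prod_{r_\varphi=n-s}(T-\varphi(\pi))$, of degree $m_s$.
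Its coefficients lie in $\cO_E$, and all but the leading one lie in the maximal ideal.
Hence
\begin{equation}\label{cong}
Q_s\equiv T^{m_s}\pmod{\varpi^a}.
\end{equation}

\begin{stz}\label{reduction}
Suppose that for all $s$ with $0<s<n$ and $m_s>0$, every $(m_s,s)$-bounded element has
a $Q_s$-lift. Then $\Mloc(\cO)\to\Mloc(k)$ is surjective.
\end{stz}

{\em Proof.} We argue by convolution, as in \cite{PR2}. The element $u$ in Theorem
\ref{points} lifts to $\fP^\times$, so it suffices to lift $w\overline\Lambda_\bullet$.
Write $\mu'=\sum_s m_s\omega_s$, where the $\omega_s$ arise from the $(1^s,0^{n-s})$ by
a common permutation. The lengths of the $t_{m_s\omega_s}$ add up to that of
$t_{\mu'}$. By the subword property, $w=w_0\cdots w_n$ with $w_s\le t_{m_s\omega_s}$.
The conditions
$T^{m_s}\overline\Lambda_c\subseteq\cL_c\subseteq\overline\Lambda_c$, $c\in\Z$, are
closed and Iwahori invariant, so $w_s$ is $(m_s,s)$-bounded. Choose $Q_s$-lifts $A_s$;
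in the cases not covered by the hypothesis, take the scalar $1$ or $Q_n$. Put
$A=A_0\cdots A_n$.

Since $\overline A=w$ is injective, $\Lambda_c/A\Lambda_c$ is free over $\cO$, of rank
$\sum_s sm_s=\sum_\varphi(n-r_\varphi)$. At $T=\varphi(\pi)$ at most one factor of $A$
is singular, and $A$ has corank $n-r_\varphi$. These coranks add up to the rank, so $T$
acts semisimply on the generic fibre of $\Lambda_c/A\Lambda_c$, with eigenvalues
$\varphi(\pi)$ of multiplicity $n-r_\varphi$. Thus $Q_F\Lambda_c\subseteq A\Lambda_c$,
the determinant condition holds, and $A\Lambda_\bullet$ is the desired point. \qed

\section{Factorizations of affine permutations}\label{arcs}

Let $f$ be $(m,s)$-bounded, with $m>0$ and $0<s<n$. Exchanging two values
$f(x)>f(x+1)$ preserves boundedness. After multiplying on the right by an element of
$W_I$, we may therefore assume that $f$ is increasing on each block.

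Order $\{1,\dots,n\}$ lexicographically by $(f(x)-x,x)$. Call the last $s$ elements and
their translates by $n\Z$ {\em long}, and all other integers {\em short}. In each block
the short integers precede the long ones. Let $t$ be the translation which fixes the
short integers and adds $mn$ to the long ones, and put $\delta=ft^{-1}$. Then
$\sum_{x=1}^n(\delta(x)-x)=0$. For $i$ short and $j$ long we have $\delta(i)\ge i$ and
$\delta(j)\le j$, and the choice of the long integers gives
\begin{equation}\label{star}
j-i>mn\quad\Longrightarrow\quad\delta(i)<\delta(j).
\end{equation}

An {\em arc} is a pair $\alpha=(i,j)$ with $i<j$, $i$ short and $j$ long. Its
{\em length} is $j-i$ and its {\em depth} is $\gamma(j)-\gamma(i)$. It lies {\em over}
$c\in I$ if $i<c\le j$. Let $\tau_\alpha\in\widetilde W$ be the reflection which
exchanges $i$ and $j$. Translates are always taken by $n\Z$. Two arcs are
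{\em disjoint} if their four ends are distinct modulo $n$.

Given arcs $\alpha_1,\dots,\alpha_K$, a {\em staircase} is a sequence of translates of
these arcs, all over the same $c\in I$, in which each term arises from the preceding
one by keeping one end and moving the other to a later block.

\begin{stz}\label{factor}
There are arcs $\alpha_1,\dots,\alpha_K$, of depths $1\le d_1\le\dots\le d_K$, such that

a) $\tau_{\alpha_1}\cdots\tau_{\alpha_K}\in W_I\delta$,

b) any two of them with the same depth are disjoint,

c) all depths are at most $\ell m$,

d) every staircase has at most $n+\ell-1$ terms.
\end{stz}

The proof occupies the rest of this section.

\subsection{A first factorization}\label{first}

We examine all arcs, up to translation, in the lexicographic order of (depth, length).
An arc properly nested in another one is examined earlier. We keep an element
$\sigma\in\widetilde W$, initially $\delta$. Call $x$ {\em active} if
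$\sigma(x)\ne x$, and write $x\sim y$ if $x$ and $y$ lie in the same cycle of $\sigma$
on $\Z/n\Z$. The arc $\alpha=(i,j)$ is {\em selected} in either of the following cases:
\begin{itemize}
\item[(S)] $\sigma(i)=j$ or $\sigma(j)=i$;
\item[(J)] $i$ and $j$ are active, and $i\not\sim j$.
\end{itemize}
If $\alpha$ is selected, we replace $\sigma$ by $\tau_\alpha\sigma$.

Both ends of a selected arc are active beforehand, so inactive integers stay inactive.
Step (J) joins two cycles. Step (S) makes one end inactive, and the rest of its cycle
remains a single cycle. Hence a relation $x\sim y$ persists as long as $x$ and $y$ are
active, and
\begin{equation}\label{joined}
\text{once $(i,j)$ has been examined, $i\sim j$ as long as both are active.}
\end{equation}
In particular every (J)-arc $(i,j)$ has length less than $n$, for otherwise $(i,j-n)$
would have been examined before it.

The following holds throughout: {\em $\sigma(x)\ge x$ for short $x$, $\sigma(x)\le x$
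for long $x$, and if $x$ and $\sigma(x)$ have different types, then the arc they form
has not yet been examined.} Passing over an arc preserves this, since (S) fails for it.
Suppose $(i,j)$ is selected, and let $x=\sigma^{-1}(i)\ne i$. The new image of $x$ is
$j$. If $x$ is short, then $x<i$, and $(x,j)$ comes after $(i,j)$. If $x$ is long, then
$(i,x)$ did not come before $(i,j)$, so $j\le x$. The argument for $\sigma^{-1}(j)$ is
symmetric.

Suppose that all arcs of length less than $n$ have been examined and that
$\sigma\ne1$. Since $\sum_{x=1}^n(\sigma(x)-x)=0$, there are active integers of both
types, and by (\ref{joined}) they lie in one cycle. So some $x$ and $\sigma(x)$ form an
arc which is still to be examined, and a further selection will occur. It is of kind
(S), and reduces the number of active residue classes. The process therefore reaches
$\sigma=1$, and $\delta$ is the product of the selected reflections in the order of
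selection.

Let $\approx$ be the equivalence relation on $\Z$ generated by the (S)-arcs and their
translates. Each (S)-arc has an end which is never used again, so these arcs form a
forest on $\Z/n\Z$. Consequently
\begin{equation}\label{forest}
\text{each $\approx$-class maps injectively to $\Z/n\Z$.}
\end{equation}
Say that $(i',j')$ {\em covers} $(i,j)$ if $\gamma(i')\le\gamma(i)$ and
$\gamma(j)\le\gamma(j')$. Call an arc {\em shallow} if it is covered by a translate of
a (J)-arc.

\begin{lem}\label{window}
The ends of the shallow arcs over a given $c\in I$ lie in $\ell$ consecutive blocks.
\end{lem}

{\em Proof.} An arc which covers an arc over $c$ lies over $c$. Among the translates of
(J)-arcs over $c$, choose $(i_1,j_1)$ with $i_1$ minimal and $(i_2,j_2)$ with $j_2$
maximal. Suppose that $j_2-i_1>n$. As both arcs have length less than $n$,
$$ i_1<j_2-n<i_2<j_1<i_1+n<j_2. $$
So the two arcs are not translates of each other, and both $(i_2,j_1)$ and
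$(i_1,j_2-n)$ are, up to translation, properly nested in each of them. When the earlier
of the two (J)-arcs is examined, all four ends are active, and (\ref{joined}) gives
$i_2\sim j_1$ and $i_1\sim j_2$. After this selection the four ends lie in one cycle,
so the later arc cannot satisfy (J).

Hence $j_2-n\le i_1$. Since $j_2-n$ is long and $i_1$ is short, the former lies in an
earlier block. This means that $\gamma(j_2)-\gamma(i_1)<\ell$. \qed

\subsection{A minimal factorization}\label{minimal}

Call an arc $(i,j)$ {\em allowed} if it is shallow or $i\approx j$. Consider the
sequences of allowed arcs of weakly increasing depth which satisfy a). We have just
constructed one. Choose one with $K$ minimal, and among those one with
$\sum d_\kappa$ minimal. No arc of depth $0$ occurs, since its reflection lies in
$W_I$.

{\em Proof of b).} Suppose that two arcs of the same depth are not disjoint. Choose
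such a pair as close together in the sequence as possible. Reflections in disjoint arcs
commute, so we may assume that they are $\alpha_\kappa$ and $\alpha_{\kappa+1}$. After
translation they have a common end. Their other ends $x,x'$ lie in one block, and are
distinct by the minimality of $K$. Let $\rho\in W_I$ exchange $x$ and $x'$. Then
$\tau_{\alpha_\kappa}\tau_{\alpha_{\kappa+1}}=\rho\tau_{\alpha_\kappa}$, so the shorter
sequence
$$ \rho\alpha_1,\dots,\rho\alpha_{\kappa-1},\ \alpha_\kappa,\ \alpha_{\kappa+2},\dots,\alpha_K $$
satisfies a). Its arcs are allowed. Indeed, if $\alpha_\kappa$ is not shallow, then
neither is $\alpha_{\kappa+1}$, so $x\approx x'$ and $\rho$ preserves the set of allowed
arcs. If $\alpha_\kappa$ is shallow, then every earlier arc moved by $\rho$ is covered
by a translate of $\alpha_\kappa$, and so is its image. This contradicts minimality.

{\em Proof of c).} Suppose that $\alpha_K=(i,j)$ has depth $D>\ell m$. Then $j-i>mn$.
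For $d\ge0$ let $\theta_d$ be the ordered product of the $\tau_{\alpha_\kappa}$ with
$d_\kappa>d$, and put $x_d=\theta_d(i)$, $y_d=\theta_d(j)$. Define
$\gamma_d(x)=\gamma(x)$ for short $x$ and $\gamma_d(x)=\gamma(x)-d$ for long $x$, and set
$$ \xi(d)=\gamma_d(x_d),\qquad \eta(d)=\gamma_d(y_d). $$
A reflection in an arc of depth $d+1$ preserves $\gamma_{d+1}$. Hence
$\xi(d+1)-\xi(d)$ is $0$ if $x_d$ is short and $-1$ if $x_d$ is long, and likewise for
$\eta$.

By a) and (\ref{star}), $\xi(0)\le\eta(0)$. By b), $x_{D-1}=j$ and $y_{D-1}=i$, so
$\xi(D-1)=\eta(D-1)+1$. There is therefore a $d<D$ with $\xi(d)=\eta(d)$ and
$\xi(d+1)=\eta(d+1)+1$. Then $x_d$ is short, $y_d$ is long, and $\beta=(x_d,y_d)$ is an
arc of depth $d$. We have $\theta_d=\tau_\beta\theta_d\tau_{\alpha_K}$. So deleting
$\alpha_K$ and inserting $\beta$ after the arcs of depth at most $d$ leaves the product
unchanged, and lowers the total depth.

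To reach a contradiction it remains to see that $\beta$ is allowed. Follow $i$ under the
successive factors of $\theta_d$. If it is moved along an arc $(i',j')$ of depth $d'>d$,
then
$$ \gamma(i')=\xi(d')\le\xi(d)=\gamma(x_d),\qquad
   \gamma(j')=\xi(d')+d'\ge\xi(d)+d=\gamma(y_d). $$
So $(i',j')$ covers $\beta$. The same holds for the arcs along which $j$ is moved. If
$\beta$ is not shallow, then none of these arcs is shallow, and hence
$x_d\approx i\approx j\approx y_d$.

{\em Proof of d).} A staircase over $c$ with $\nu$ terms has exactly $\nu+1$ ends. If no
term is shallow, they lie in one $\approx$-class, and $\nu+1\le n$ by (\ref{forest}).

Otherwise let $(i,j)$ be the first and $(i',j')$ the last shallow term. The ends of the
terms before $(i,j)$ lie in one $\approx$-class, so at most $n-s$ of them are short.
Similarly, the terms after $(i',j')$ have at most $s$ long ends. All other short ends lie
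in $[i,c)$, and all other long ends in $[c,j']$. These lie in pairwise distinct blocks,
so by Lemma \ref{window} there are at most $\ell$ of them. Thus $\nu+1\le n+\ell$. \qed

\section{Lifting of points}

\subsection{Arbitrary level}

We keep the notation of section \ref{arcs}. Write $V=V'\oplus V''$, where $V'$ is
spanned by the short and $V''$ by the long basis vectors. For $\alpha_\kappa=(i,j)$, let
$B_\kappa$ be the automorphism of $V$ given, with any choice of signs, by
\begin{equation}\label{elem}
v_i\mapsto\pm\varpi v_i\pm v_j,\qquad v_j\mapsto\pm v_i,\qquad
v_x\mapsto v_x\quad(x\not\equiv i,j \bmod n).
\end{equation}
Put $B=B_1\cdots B_K$.

\begin{lem}\label{key}
Suppose that arcs of weakly increasing depth satisfy b) and c), and that all their
staircases have at most $\nu$ terms. Let $Q=T^m+\varpi^{\nu+1}q$ with $q\in R$. Then
there is an $A\in\fP$ with $A\equiv Bt\pmod\varpi$ and
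$$ B^{-1}A=\begin{pmatrix}1&*\\0&Q\end{pmatrix}\quad\text{on }V'\oplus V''. $$
\end{lem}

{\em Proof.} Put $z^\kappa_x=B_1\cdots B_\kappa v_x$. If $(i,j)$ is a translate of
$\alpha_\kappa$, then
\begin{equation}\label{rec}
z_i^\kappa=\pm\varpi z_i^{\kappa-1}\pm z_j^{\kappa-1},\qquad z_j^\kappa=\pm z_i^{\kappa-1}.
\end{equation}
Write $\Lambda^{(\gamma(c))}=\Lambda_c$ for $c\in I$, and $d_0=0$. Since the depths
increase weakly, induction on $\kappa$ gives
\begin{equation}\label{int}
z_i^\kappa\in\Lambda^{(\gamma(i))}\quad(i\text{ short}),\qquad
z_j^\kappa\in\Lambda^{(\gamma(j)-d_\kappa)}\quad(j\text{ long}).
\end{equation}
By c) this implies $Bt\in\fP$.

Next we claim that
\begin{equation}\label{ann}
\varpi^\nu Bv_j\in\Lambda_c+BV'\qquad\text{for $c\in I$ and long $j\ge c$.}
\end{equation}
We compute in $V/(\Lambda_c+BV')$. There $z_i^K=0$ for all short $i$, and $z_j^0=0$ for
$j\ge c$. For a translate $\alpha=(i,j)$ of $\alpha_\kappa$ with $j\ge c$, let $u_\alpha$
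be the class of $z_j^\kappa=\pm z_i^{\kappa-1}$. By (\ref{int}) it vanishes unless
$\alpha$ lies over $c$. By (\ref{rec}),
$$ \varpi u_\alpha=\pm z_i^\kappa\pm z_j^{\kappa-1}=\pm u_{\alpha'}\pm u_{\alpha''}. $$
Here $\alpha'$ is the next arc in the sequence, suitably translated, with short end $i$,
and $\alpha''$ is the previous one with long end $j$. If such an arc does not exist, its
term is zero. By b), $\alpha'$ has larger and $\alpha''$ smaller depth than $\alpha$. So
each of them, if it lies over $c$, can follow $\alpha$ in a staircase. Induction on the
number of terms of the longest staircase starting at $\alpha$ gives
$\varpi^\nu u_\alpha=0$. The class of $Bv_j=z_j^K$ is zero or one of the $u_\alpha$,
which proves (\ref{ann}).

For long $j\in\{1,\dots,n\}$ we can thus choose $y_j\in\Lambda^{(\gamma(j))}$ with
$y_j\equiv\varpi^\nu Bv_j$ modulo $BV'$. Define
$$ Av_i=Bv_i\quad(i\text{ short}),\qquad Av_j=T^mBv_j+\varpi q\,y_j\quad(j\text{ long}). $$
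Then $A\in Bt+\varpi\fP$, and $Av_j\equiv Q\,Bv_j$ modulo $BV'$. \qed

\medskip
{\em Proof of Theorem \ref{main} i).} Apply the lemma to the arcs of Proposition
\ref{factor}, with all signs positive, $\nu=n+\ell-1$ and $Q=Q_s$. This is possible by
(\ref{cong}). We get $\overline A\in W_I\delta t=W_If$, and multiplying by an element of
$W_I$ yields a $Q_s$-lift of $f$. Now use Proposition \ref{reduction}. \qed

\medskip
{\bf Example.} For $n=\ell=2$, $m=2b$ and $f=t_{(b,b)}$, the arcs are $(1,2)$ and
$(1,2+2b)$. The longest staircase is $(1-2b,2)$, $(1,2)$, $(1,2+2b)$, and one obtains
$$ A=\begin{pmatrix}T^b+\varpi^2&\varpi(1+q)T^b\\ \varpi&T^b+\varpi^2q\end{pmatrix},
\qquad \det A=T^{2b}+\varpi^4q. $$

\subsection{Maximal parahoric level}

We now prove Theorem \ref{main} ii). Let $\ell=1$, $s'=n-s$, and
$Q\equiv T^m\pmod{\varpi^h}$ with $h-1\ge\max(s,s')$. Since $W_I=S_n$, it suffices to
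find a $Q$-lift of $t_\lambda$ when $0\le\lambda_1\le\dots\le\lambda_n\le m$ and
$\sum\lambda_i=sm$. Entries $0$ and $m$ are lifted by direct summands $1$ and $Q$.
Removing them does not increase $s$ or $s'$, so we assume that none occur.

Put $x_i=\lambda_i$ for $i\le s'$ and $y_j=m-\lambda_{s'+j}$ for $j\le s$. Then
$x_i+y_j\le m$, and $\sum x_i=\sum y_j=:d$. Divide $\{0,\dots,d-1\}$ into consecutive
intervals $X_i$ of sizes $x_i$, and also into consecutive intervals $Y_j$ of sizes $y_j$.
Take the $X_i$ and $Y_j$ as the $n$ vertices of a directed graph, with the following
edges:
\begin{itemize}
\item $X_i\to X_{i+1}$ and $Y_j\to Y_{j+1}$, of weight $1$;
\item if $X_i$ meets $Y_j$, an edge $Y_j\to X_i$ of weight $1$ and an edge $X_i\to Y_j$
of weight $1-h$;
\item if $X_i+m$ meets $Y_j$, a {\em far} edge $X_i\to Y_j$ of weight $1$.
\end{itemize}

\begin{lem}
No directed cycle has positive weight.
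\end{lem}

{\em Proof.} It suffices to consider simple cycles. They have at most $n\le2(h-1)$
edges, which settles those with at least two negative edges. Give $X_i$ the key
$\max X_i$, and $Y_j$ the key $\min Y_j-\frac12$. Keys increase strictly along positive
edges; for far edges this follows from $x_i+y_j\le m$. So it remains to show that if
$X_i$ meets $Y_j$, then a path of positive edges from $Y_j$ to $X_i$ has at most $h-2$
inner vertices.

Comparing keys, an inner vertex $X_{i'}$ has $i'<i$ and $\max X_{i'}\in Y_j$, and an
inner vertex $Y_{j'}$ has $j'>j$ and $\min Y_{j'}\in X_i$. If only one kind occurs, we
are done. Otherwise all those of the first kind precede those of the second, and the
path contains a far edge $X_{i'}\to Y_{j'}$ between inner vertices. The interval
$X_i\cup Y_j$ has fewer than $m$ elements, so $X_{i'}\not\subseteq Y_j$ or
$Y_{j'}\not\subseteq X_i$. In the first case $j\ge2$, and $X_{i'}$ is the only inner
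vertex of its kind. So there are at most $1+(s-2)\le h-2$ inner vertices. The second case
is symmetric. \qed

\medskip
Assign to each vertex the largest weight of a path, possibly empty, which ends there.
Let $\phi$ be the function on $\{0,\dots,d-1\}$ which takes this value on each $X_i$,
and $\psi$ the one which does so on each $Y_j$. They increase strictly from one interval
to the next, and
$$ 1\le\phi-\psi\le h-1,\qquad \psi(z+m)>\phi(z)\quad\text{if }z+m<d. $$
Consider the $R$-submodules $P=\bigoplus_z\cO\varpi^{-\phi(z)}T^z$ and
$P'=\bigoplus_z\cO\varpi^{-\psi(z)}T^z$ of $L[T]/(T^d)$. The inequalities give
$P'\subseteq\varpi P$ and $QP\subseteq\varpi P'$. Moreover $P$ and $P'$ are the cokernels
of square matrices $U$ and $U'$ over $R$, with $\overline U=\diag(T^{x_i})$ and
$\overline{U'}=\diag(T^{y_j})$. Both matrices are invertible over $R[1/T]$, since $T^d$
kills their cokernels.

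Lift the inclusion $P'\to P$ and the map $Q\colon P\to P'$ to matrices $C$ and $D$
divisible by $\varpi$. Then $DU=U'D'$ with $D'$ divisible by $\varpi$, and $Q-DC=U'H$
for some $H$ over $R$. Put
$$ A=\begin{pmatrix}U&-C\\D'&H\end{pmatrix}. $$
We have $\overline H=\diag(T^{m-y_j})$, so $\overline A=t_\lambda$. The Schur complement
of $U$ is $H+D'U^{-1}C=Q\,U'^{-1}$. So $A$ is a $Q$-lift, and ii) follows from
(\ref{cong}) and Proposition \ref{reduction}. \qed

\section{Points which do not lift}

We prove Theorem \ref{main} iii). Here $E=\Q_p$ and $e=bh$. The polynomial $Q_F$ is
congruent to $T^e$ modulo $\varpi^a$, and its constant term has valuation $a$. Put
$s=n-r$ and $\ell'=\min(h,\ell)$.

Suppose that $t_\lambda\overline\Lambda_\bullet$ lifts to a chain $\cL_\bullet$. For
$1\le x\le n$, with $x$ in the block starting at $c$, choose $Av_x\in\cL_c$ lifting
$T^{\lambda_x}v_x$. By Nakayama's lemma $\cL_c=A\Lambda_c$ for all $c\in I$. Thus $A$ and
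$A'=Q_FA^{-1}$ lie in $\fP$, and reduce to $t_\lambda$ and $t_{e-\lambda}$. By the
determinant condition, their determinants are $Q_F^s$ and $Q_F^{n-s}$ up to units. This
situation is symmetric under $(A,\lambda,s)\leftrightarrow(A',e-\lambda,n-s)$, so we may
assume $h=n-s+1$.

Choose a set $J\subseteq\{1,\dots,n\}$ of $h$ elements which meets $\ell'$ blocks. We
take $\lambda_x=e$ outside $J$, and positive $\lambda_x$ with sum $e$ on $J$. By Theorem
\ref{points} this defines a point of $\Mloc(k)$. The principal minor of $A'$ on the
complement of $J$ is a unit. By Jacobi's identity, the principal submatrix $C$ of $A$ on
$J$ has determinant $Q_F$ up to a unit. Write
$$ C=\diag(T^{\lambda_x})_{x\in J}+\varpi Z. $$
The matrix $Z_0=Z(0)$ is block triangular with $\ell'$ diagonal blocks. Setting $T=0$
gives
$$ a=h+{\rm val}(\det Z_0). $$
So $a<h$ is impossible. Two cases remain.

{\bf 1st case.} $h<a<h+\ell'$. Take $\lambda_x=b$ on $J$. Give $T$ weight $1$ and
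$\varpi$ weight $b$. The initial form of $\det C$ is $\det(T^b+\varpi\overline Z_0)$, and
that of $Q_F$ is $T^e$. So $\overline Z_0$ is nilpotent. Each diagonal block of $Z_0$
then has determinant divisible by $\varpi$, and $a\ge h+\ell'$, a contradiction.

{\bf 2nd case.} $a=h$ and $\ell'\ge2$. Let $J_1\ne\emptyset$ be the intersection of $J$
with a block. Take $\lambda_x\ge2$ on $J_1$ and $\lambda_x=1$ on $J\setminus J_1$, which
is possible as $e\ge2h$. Give $T$ weight $2$ and $\varpi$ weight $3$. Since $Z_0$ is
invertible, so is its diagonal block on $J_1$. The initial form of $\det C$ is therefore
a nonzero multiple of $\varpi^{|J_1|}T^{h-|J_1|}$, of weight less than $3h$. But $Q_F$
has weight $3h$, a contradiction. \qed

\medskip
These obstructions all come from a submatrix of size $h$, which suggests the following.

\begin{conj}\label{conj}
For every $F$, every signature and every level, the reduction map is surjective if
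$a\ge N(h,\ell)$.
\end{conj}

Theorem \ref{main} proves this when $\ell=1$ and when $h=n$. We have no proof in the
remaining cases.

\section{The case of the symplectic group}\label{symplectic}

Let $n=2g$ and $r_\varphi=g$ for all $\varphi$. Give $V$ the alternating form for which
$\{v_x,v_{n+1-x}\}=1$ for $1\le x\le g$ and the other pairs among $v_1,\dots,v_n$ are
orthogonal. For a self-dual chain, the local model $\Mloc_{GSp}$ is the closed subscheme
of self-dual families in $\Mloc$. Its generic fibre is the locus where all
$\varphi$-components are Lagrangian.

\begin{stz}
For every $F$ and every parahoric level, the map $\Mloc_{GSp}(\cO_L)\to\Mloc_{GSp}(k)$ is
surjective if $L/\Q_p$ has ramification index at least $4g$.
\end{stz}

{\em Proof.} As before we pass to $F/F_0$. Put $x^*=1-x$. By \cite[sections 6, 7]{G},
every $k$-point has the form $uf\overline\Lambda_\bullet$, where $u$ lies in the Iwahori
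subgroup of $Sp_{2g}(k((T)))$, and $f$ is $(e,g)$-bounded with $f(x^*)=f(x)^*+en$. The
element $u$ lifts to the Iwahori subgroup of $Sp_{2g}(R)$, by the Iwahori decomposition.
So it suffices to lift $f\overline\Lambda_\bullet$ for $I=\Z$.

The displacements of $f$ at $x$ and $x^*$ add up to $en$. We can thus choose the long
integers so that $*$ exchanges the two types, with displacement at least $en/2$ at the
long ones. Then (\ref{star}) holds, and $\delta$ commutes with $*$. The dual of
$\alpha=(i,j)$ is $\alpha^*=(j^*,i^*)$, and $\alpha$ is {\em self-dual} if $\alpha^*$ is
a translate of $\alpha$. Depth now equals length, so two arcs of the same depth are
either translates or disjoint.

In \ref{first}, we examine $\alpha$ and $\alpha^*$ consecutively, and apply rule (J) only
to self-dual arcs. Then $\alpha$ and $\alpha^*$ are selected together, and $\sigma$
commutes with $*$ after each such pair. Statement (\ref{joined}) holds for self-dual
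arcs. So (J)-arcs have length less than $n$, and once all arcs of length less than $n$
have been examined, $x\sim x^*$ for all active $x$. Every active cycle then contains both
types, and the process ends as before. The relation $\approx$ satisfies (\ref{forest})
and is invariant under $*$.

Now call an arc shallow if its length is less than $n$. Among the finite $*$-stable sets
of allowed arcs, taken up to translation, whose ordered product is $\delta$, choose one
of least total depth. Property b) is automatic. If a deepest arc $\alpha$ had depth
greater than $en$, the proof of c) would give an allowed arc $\beta=\theta_d\alpha$ of
smaller depth. As $\theta_d$ commutes with $*$, we could delete $\alpha,\alpha^*$ and
insert $\beta,\beta^*$ (or delete these, if they are already present) without changing
the product. So c) holds. In the proof of d), the remaining ends are now short integers
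in $(c-n,c)$ and long integers in $[c,c+n)$, and there are at most $2g$ of these. Hence
staircases have at most $4g-1$ terms.

Finally we choose the signs in (\ref{elem}). For a self-dual arc, take determinant $1$ on
the hyperbolic plane spanned by $v_i,v_j$. For a pair $\alpha,\alpha^*$ of disjoint arcs,
choose any signs for $\alpha$, and take the contragredient map on the span of
$v_{j^*},v_{i^*}$; it is again of the form (\ref{elem}). Then $B$ is symplectic. Lemma
\ref{key} with $Q=Q_F$ gives a matrix $A$ which reduces to $f$ up to a diagonal matrix of
signs. As in Proposition \ref{reduction}, $A\Lambda_\bullet$ is a point of $\Mloc(\cO)$
lifting $f\overline\Lambda_\bullet$. Its $\varphi$-component is the specialization of
$BV'$ at $T=\varphi(\pi)$, which is Lagrangian because $V'$ is. \qed

\medskip
For $g=1$, the Hilbert modular case, the bound $4$ is optimal by Theorem \ref{main} iii).
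For $g>1$ we do not claim that $4g$ is optimal. At Iwahori level, $g+1$ is necessary
already for $F=\Q_p$ \cite[Theorem 1.1]{Li2}.

\end{document}
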